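\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[parfill]{parskip}
\usepackage{enumitem}
\setlist[enumerate,1]{label={(\roman*)}}
\usepackage{tcolorbox}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of Claim]}{\end{proof}}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\Run}{\textnormal{\textsc{Run}}}
\newcommand{\Flatten}{\textnormal{\textsc{Flatten}}}

\title{Tight Bounds for Token Forwarding\\ in Always-Connected Temporal Graphs}
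\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{token dissemination problem} asks for $k$ tokens to be delivered to all $n$ nodes of a temporal graph. In each round every node broadcasts one token that it knows, and an adversary, having seen these choices, picks a connected snapshot. Flooding the tokens one at a time takes $O(nk)$ rounds. Kuhn, Lynch, and Oshman (2010) raised the problem of proving a matching lower bound, and Dutta, Pandurangan, Rajaraman, Sun, and Viola (2013) proved that $\Omega(nk/\log n)$ rounds are necessary.

We close this gap by showing that flooding is not optimal. Our first main result is a deterministic online algorithm that takes $O(nk/\log n)$ rounds whenever $k\geq\log^3 n$. The algorithm is centralised, but when $k \geq n^{\varepsilon}$ it has a randomised distributed implementation with $n^{\varepsilon}$-bit headers. In particular, all-to-all token forwarding has complexity $\Theta(n^2/\log n)$. Our second main result determines the complexity when every snapshot is $c$-vertex-connected. For $c\leq n^{1-\varepsilon}$ and $\log^3n\leq k\leq \operatorname{poly}(n)$ it is $\Theta(nk/(c\log n))$, which improves both the known upper bound and the known lower bound.
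\end{abstract}

\section{Introduction}

In mobile, wireless, and peer-to-peer networks, links come and go while a computation is running. Such a network is described by a \emph{temporal graph}: a fixed set of nodes together with one graph, or \emph{snapshot}, for each round of communication. Kuhn, Lynch, and Oshman~\cite{KLO} showed that if every snapshot is connected, then the nodes can compute any function of their inputs, however the snapshots change. Their model has become a standard setting for distributed computing in dynamic networks, and its basic primitive is the delivery of many pieces of information to all nodes.

\paragraph{Token Dissemination.}
In the \emph{token dissemination problem}, also called \emph{$k$-gossip}, $k$ tokens are placed on $n$ nodes and every node has to learn every token. A \emph{token-forwarding} algorithm may store, copy, and forward tokens, but may not split or combine them. We study these algorithms in the following model, where $c=1$ is the usual always-connected case.

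\begin{tcolorbox}[title={\small Token forwarding in always $c$-connected temporal graphs}]
\small
There are $n$ nodes and $k$ tokens, labelled $1,\dots,k$. Initially each token is known to at least one node. In each round:
\begin{enumerate}[label=\arabic*.,nosep]
\item every node chooses a message, consisting of a header and at most one token that it knows;
\item an adversary, who sees the messages and all coin tosses made so far, chooses a $c$-vertex-connected snapshot;
\item every node receives the messages of its neighbours in the snapshot.
\end{enumerate}
A node learns a token only by receiving that token. Headers are used solely for coordination.
\end{tcolorbox}

This adversary is called \emph{strongly adaptive}. In a \emph{centralised} algorithm the messages are chosen by a scheduler that sees which nodes currently know which tokens. In a \emph{distributed} algorithm each node knows only $n$, $k$, $c$, its own input, and the messages it has received. Neither kind of algorithm knows the coming snapshot. As usual, local computation is not restricted.

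In a static connected graph, pipelining solves the problem in $O(n+k)$ rounds. In an always-connected temporal graph a single token can be flooded in $n-1$ rounds, so $O(nk)$ rounds suffice. Kuhn, Lynch, and Oshman~\cite{KLO} proved that this is optimal for a restricted class of \emph{knowledge-based} algorithms, and gave a lower bound of $\Omega(n\log k)$ for deterministic centralised algorithms. They expressed the hope of strengthening the latter to a general bound of $\Omega(nk)$; see also the discussion in~\cite{HKarger}. Dutta, Pandurangan, Rajaraman, Sun, and Viola~\cite{DPRSV} came within a logarithmic factor of this goal, by showing that $\Omega(nk/\log n)$ rounds are necessary even for centralised algorithms.

Haeupler and Kuhn~\cite{HKuhn} simplified that proof and extended it in several directions. For $c$-connected snapshots, where flooding takes $O(nk/c)$ rounds, they obtained the lower bounds $\Omega(nk/(c\log^{3/2}n))$ and $\Omega(nk/(c^2\log n))$. To the best of our knowledge, none of these bounds has been improved since, and no token-forwarding algorithm was known to beat flooding by more than a constant factor; see~\cite{Michail,AKKMP} for later accounts.

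Faster algorithms are known when the model is relaxed. Network coding, which combines tokens algebraically, takes $O(n+k)$ rounds with long messages~\cite{Haeupler} and saves a logarithmic factor over flooding with short ones~\cite{HKarger}. Centralised token forwarding becomes polynomially faster if the snapshots are known in advance~\cite{DPRSV}, or if they are fixed independently of the algorithm's coin tosses~\cite{AALPR}. These results do not apply to token forwarding against a strongly adaptive adversary, and our goal is to determine the complexity of this original problem.

\subsection{Our results}

Our first result shows that the logarithmic factor in the lower bound of~\cite{DPRSV} cannot be removed.

\begin{restatable}{theorem}{central}\label{thm:central}
For all $1\leq c<n$ and $k\geq1$, there is a deterministic centralised token-forwarding algorithm that disseminates $k$ tokens, from any initial placement, in always $c$-connected temporal graphs within
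\[
O\left(\frac{nk}{c\cdot\min\{\log(2n/c),\,k^{1/3}\}}\right)
\]
rounds.
\end{restatable}

The scheduler in Theorem~\ref{thm:central} reacts to the outcome of every round, whereas news can take $n/c$ rounds to cross the network. Nevertheless, it can be replaced by communication through the headers.

\begin{restatable}{theorem}{distributed}\label{thm:distributed}
Let $1\leq c<n$, $k\geq 1$, $b\geq4\lceil\log n\rceil$, and $\lambda:=\min\{k,b,n/c\}$. There is a randomised distributed token-forwarding algorithm with $b$-bit headers that always disseminates $k$ tokens in always $c$-connected temporal graphs, and whose expected number of rounds is
\[
O\left(\frac{nk}{c\log(2\lambda)}\right).
\]
If the nodes have distinct identifiers and the headers are unbounded, then the same bound, with $b=\infty$, is achieved deterministically.
\end{restatable}

The model of~\cite{DPRSV} allows messages of any size as long as each contains at most one token, so the deterministic algorithm applies there. For $c=1$ and $k=n$, headers of $O(\log n)$ bits already give $O(n^2/\log\log n)$ rounds in expectation.

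We complement these algorithms with a lower bound that improves both bounds of Haeupler and Kuhn for $c$-connected snapshots. The \emph{deficit} of a placement is the number of pairs $(v,a)$ such that node $v$ does not know token $a$.

\begin{restatable}{theorem}{lowerbound}\label{thm:lower}
There is a constant $C_0$ with the following property. Let $\ell:=\lceil\ln(2nk)\rceil$ and suppose that $n\geq C_0(c+\ell)\ell$. From any initial placement with deficit $\Delta$, the adversary can choose $c$-connected snapshots so that every token-forwarding algorithm takes at least
$
\Delta/(6400\,c\ell)
$
rounds.
\end{restatable}

If every token starts at a single node, then $\Delta=k(n-1)$. Together, the three theorems give the following.

\begin{corollary}\label{cor:tight}
Fix $\varepsilon>0$, and let $1\leq c\leq n^{1-\varepsilon}$ and $\log^3n\leq k\leq n^{1/\varepsilon}$. The worst-case complexity of centralised token forwarding in always $c$-connected temporal graphs is
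\[
\Theta\left(\frac{nk}{c\log n}\right).
\]
If also $k\geq n^{\varepsilon}$, then the same holds for randomised distributed algorithms with $\lceil n^{\varepsilon}\rceil$-bit headers, and for deterministic distributed algorithms with identifiers and unbounded headers.
\end{corollary}

\subsection{Techniques \& Proof outlines}

We sketch the arguments here, ignoring constants, which we have not tried to optimise anywhere in the paper.

\paragraph{Dissemination in $O(nk/\log n)$ time (Theorem~\ref{thm:central}).}
Let $c=1$. In each round the scheduler announces an order on the tokens, and every node sends the first token in this order that it knows. We want the deficit to fall by about $r\approx\log n$ per round on average.
\begin{enumerate}[label=\arabic*.]
\item If some order makes the nodes send $r$ different tokens, then every connected snapshot has $r-1$ edges joining senders of different tokens, and these edges reduce the deficit by $\Omega(r)$. We call this configuration a \emph{staircase}, and we use one whenever it is available.
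\item If the deficit is large and there is no staircase, then there is a large set $X$ of tokens such that many nodes know no token of $X$ (Lemma~\ref{lem:blind}).
\item We give priority to $X$ for $t$ rounds, so that $t$ of these nodes learn a token of $X$. Either many of them learn $r$ such tokens, which is enough progress, or many of them still know nothing from a slightly smaller set $X'$ (Lemma~\ref{lem:light}). We then give top priority to $X'$ for another $t$ rounds. Both halves are organised recursively in the same way.
\item The nodes that know something from $X$ but nothing from $X'$ form one layer of a staircase. The recursion has depth $4r$, so the adversary has to destroy such layers at about half of the levels. It can do so only by teaching further tokens to their members, and this costs it $\Omega(1)$ per round at each of these levels (Lemma~\ref{lem:run}).
\end{enumerate}
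Step~2 is a greedy argument of a familiar type; compare the large homogeneous sets in graphs without large half graphs~\cite{MS}. The trade-off in Step~4, between keeping many layers and paying to merge them, is analogous to the one between query and insertion costs studied by Bentley and Saxe~\cite{BS}. Summing costs over a binary tree of time intervals is a standard device in data structure lower bounds, see P\u{a}tra\c{s}cu and Demaine~\cite{PD}. Here the adversary plays the role of the data structure.

\paragraph{Distributed dissemination (Theorem~\ref{thm:distributed}).}
The scheduler works on small batches of tokens, needs only approximate counts, and can keep each order in force for many rounds. We therefore interleave a large number of batches. Each batch then needs a new decision so rarely that there is time to sample nodes and announce their knowledge to everyone.

\paragraph{The lower bound (Theorem~\ref{thm:lower}).}
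Following~\cite{DPRSV,HKuhn}, we treat a random set of tokens at each node as already known, and build snapshots mostly from edges that carry nothing else. The new ingredient is a construction of a $c$-connected snapshot that reduces the remaining deficit by only $O(c\log n)$. If many nodes send the same token, then we use them as a hub. Otherwise almost every node has many harmless edges, and we build $c$ disjoint connected dominating sets.

\subsection{Future directions and open problems}

Our bounds do not match when $k$ is much smaller than $\log^3n$. For $c=1$, Theorem~\ref{thm:central} gives $O(nk^{2/3})$ in this range. We believe that the two known lower bounds together give the right answer.

\begin{conjecture}
For all $2\leq k\leq n$, centralised token forwarding in always-connected temporal graphs can be completed in $O(nk/\log n+n\log k)$ rounds.
\end{conjecture}

Theorem~\ref{thm:distributed} reaches the optimal bound only with headers of polynomial length. It would be interesting to reach it with $O(\log n)$-bit headers, and to decide whether any saving over flooding is possible for distributed algorithms with no headers at all.

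\section{Preliminaries}

We write $[k]:=\{1,\dots,k\}$ and $x^+:=\max\{x,0\}$, and $\log$ denotes the binary logarithm. The set of nodes is $V$. A graph is \emph{$c$-connected} if it has more than $c$ vertices and stays connected whenever fewer than $c$ vertices are deleted. We use three standard facts.

\begin{lemma}\label{lem:conn}
Let $G$ be a $c$-connected graph, let $A$ be a non-empty set of its vertices, and let $\overline A$ be the complement of $A$.
\begin{enumerate}
\item At least $\min\{c,|\overline A|\}$ vertices of $\overline A$ have a neighbour in $A$.
\item If $|A|,|\overline A|\geq c$, then $G$ has a matching of $c$ edges between $A$ and $\overline A$.
\item Adding a new vertex with at least $c$ neighbours to $G$ gives a $c$-connected graph.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), the vertices in question either form all of $\overline A$ or separate $A$ from the rest of $\overline A$. If (ii) fails, then by K\H{o}nig's theorem fewer than $c$ vertices cover all edges between $A$ and $\overline A$, and deleting them disconnects $G$. For (iii), after fewer than $c$ deletions the remainder of $G$ is connected and contains a neighbour of the new vertex.
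\end{proof}

\paragraph{Token Dissemination.}
We denote by $K_v$ the set of tokens that node $v$ currently knows, and call $(K_v)_{v\in V}$ the \emph{state}. The \emph{gain} of a period of time is the amount by which the deficit decreases during it. For a set $X$ of tokens, let
\[
Z(X):=\{v\in V: K_v\cap X=\emptyset\}.
\]
This set can only shrink, and a node \emph{leaves} it when it first learns a token of $X$. If $X\neq\emptyset$, then $Z(X)\neq V$.

A \emph{flood} is a period of $\lceil n/c\rceil\leq 2n/c$ rounds. By Lemma~\ref{lem:conn}(i), any item that is forwarded by all nodes that have it reaches every node within one flood. Thus one flood suffices to disseminate one token. It also suffices to compute, at every node, the minimum or the bitwise OR of $b$-bit strings held by the nodes.

\paragraph{Probability.}
We need the following case of Hoeffding's inequality.

\begin{lemma}[\cite{Hoeffding}]\label{lem:hoeffding}
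If $Y\sim\operatorname{Bin}(m,p)$ and $\eta>0$, then each of the events $Y\geq(p+\eta)m$ and $Y\leq(p-\eta)m$ has probability at most $e^{-2\eta^2m}$.
\end{lemma}

\section{Dissemination in \texorpdfstring{$O(nk/\log n)$}{O(nk/log n)} time}\label{sec:upper}

In this section we show how to disseminate one small batch of tokens. We allow approximate information and infrequent decisions, so that the same result can be used for both Theorem~\ref{thm:central} and Theorem~\ref{thm:distributed}.

Fix a power of two $R\geq2$, an integer $D\geq1$, and a non-empty set $\cB$ of tokens, called the \emph{batch}. Set
\[
s:=cD,\qquad N:=n/s,\qquad B:=|\cB|,
\]
and assume that
\begin{equation}\label{eq:params}
N\geq2^{20R}\qquad\text{and}\qquad B\leq64R^3.
\end{equation}
When we discuss a batch, the state, the deficit, and the gain refer only to its tokens. For $X,Y\subseteq\cB$ and $w\in\{0,\dots,R\}$, define
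\[
q(X,Y,w):=\big|\{v\in V:\ |K_v\cap X|\leq w\ \text{ and }\ K_v\cap Y\neq\emptyset\}\big|.
\]
Note that $|Z(X)|=n-q(\emptyset,X,0)$.

\begin{definition}
A \emph{step} consists of $D$ rounds and is specified by a linear order on $\cB$. In each of these rounds, every node sends the first token in the order that it currently knows, and sends no token if it knows none.

A \emph{census} is a table containing an estimate in $[0,n]$ for each $q(X,Y,w)$. It is \emph{accurate} if every estimate is within $s$ of the current true value. A \emph{controller} is a deterministic rule that receives a census before each step and, from the censuses received so far, either chooses the order for that step or stops.
\end{definition}

\begin{restatable}{theorem}{batchthm}\label{thm:batch}
Under the assumptions \eqref{eq:params}, there is a controller that, given accurate censuses, disseminates all tokens of $\cB$ within $2^{12}R^2N$ steps.
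\end{restatable}

We first deduce our centralised bound.

\central*
\begin{proof}
If $n/c<2^{40}$ or $k<512$, then the minimum in the statement is $O(1)$, and we flood the tokens one at a time. Otherwise let $R\geq2$ be the largest power of two with $2^{20R}\leq n/c$ and $64R^3\leq k$. Then $R=\Omega(\min\{\log(2n/c),k^{1/3}\})$.

Split the tokens into $\lceil k/(64R^3)\rceil\leq k/(32R^3)$ batches of size at most $64R^3$. Apply Theorem~\ref{thm:batch} to each batch in turn, with $D=1$ and exact censuses. The number of rounds is at most
\[
\frac{k}{32R^3}\cdot2^{12}R^2\cdot\frac nc=\frac{128\,nk}{cR}.\qedhere
\]
\end{proof}

It remains to prove Theorem~\ref{thm:batch}. Section~\ref{sec:stairs} gives two ways of making progress in a step, and Section~\ref{sec:flat} describes the states in which the faster one is unavailable. Section~\ref{sec:run} presents a recursive procedure for such states, and Section~\ref{sec:controller} assembles the controller. Throughout, $r$ is an integer with $2\leq r\leq R$, and all censuses are assumed to be accurate.

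\subsection{Staircases}\label{sec:stairs}

The first way of making progress applies to all initial segments of the order simultaneously.

\begin{lemma}\label{lem:leave}
If $X\neq\emptyset$ is an initial segment of the order used in a step, then at least $\min\{s,|Z(X)|\}$ nodes leave $Z(X)$ during the step.
\end{lemma}
\begin{proof}
In each of the $D$ rounds, every node outside $Z(X)$ sends a token of $X$. By Lemma~\ref{lem:conn}(i), in that round either $c$ nodes leave $Z(X)$ or all of its remaining nodes do.
\end{proof}

The second way requires the following structure.

\begin{definition}
An \emph{$r$-staircase} is a sequence $(a_1,\dots,a_r)$ of distinct tokens of $\cB$. Its \emph{layers} are the disjoint sets
\[
L_i:=\{v\in V:\ a_i\in K_v\text{ and }a_1,\dots,a_{i-1}\notin K_v\},\qquad i\in[r],
\]
and its \emph{width} is $\min_i|L_i|$. The state is \emph{$r$-flat} if every $r$-staircase has width less than $4s$.
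\end{definition}

Since $|L_i|=q(\{a_1,\dots,a_{i-1}\},\{a_i\},0)$, a census gives the width of every staircase up to an error of $s$.

\begin{lemma}\label{lem:stairs}
If the order used in a step begins with an $r$-staircase of width at least $2s$, then the gain of the step is at least $rs/4$.
\end{lemma}
\begin{proof}
Call $i\in[r]$ \emph{stable} if fewer than $s$ of the initial members of $L_i$ learn a token during the step. If at least $r/2$ indices are not stable, then the gain is at least $rs/2$. So assume that more than $r/2$ indices are stable. In particular, at least two are.

Fix a round of the step, and consider the layers at the start of this round, together with $L_{r+1}:=V\setminus(L_1\cup\dots\cup L_r)$. If an edge of the snapshot joins $L_j$ to $L_{j'}$ with $j<j'$, then its end in $L_j$ sends $a_j$, and its end in $L_{j'}$ learns $a_j$ for the first time.

Every stable layer still has at least $s\geq c$ nodes. As there are two stable layers, the complement of each also has at least $c$ nodes. Hence, for each stable $i$, Lemma~\ref{lem:conn}(ii) gives a matching of $c$ edges leaving $L_i$. These edges yield $c$ distinct pairs $(v,a_j)$ such that $v$ learns $a_j$ in this round. A pair $(v,a_j)$ can arise from the index $i$ only if $j=i$ or $v\in L_i$, so it arises at most twice. The gain of the round is therefore at least $cr/4$, and the lemma follows by summing over the $D$ rounds.
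\end{proof}

\subsection{Flat states}\label{sec:flat}

We now establish two properties of flat states. The first is that a large deficit forces many nodes to miss the same set of tokens.

\begin{lemma}\label{lem:blind}
If the state is $r$-flat and the deficit is at least $64r^3n$, then there is a set $X\subseteq\cB$ with $|X|\geq16r^3$ and $|Z(X)|\geq2^{15R}s$.
\end{lemma}
\begin{proof}
Let $\mu:=64r^3$ and $\delta:=\mu/(4B)$. The deficit is at most $Bn$, so $\delta\leq1/4$. Let $U_0$ be the set of nodes that miss at least $\mu/2$ tokens. Then $\mu n\leq B|U_0|+\mu n/2$, and so $|U_0|\geq2\delta n$.

Given $U_i$, look for a token that is known to at least $4s$ nodes of $U_i$ and unknown to at least $\delta|U_i|$ nodes of $U_i$. If there is one, call it $a_{i+1}$ and set $U_{i+1}:=U_i\cap Z(\{a_{i+1}\})$. If there is none, stop. The chosen tokens are distinct, and the layer of $a_i$ in $(a_1,a_2,\dots)$ contains $U_{i-1}\setminus U_i$, which has at least $4s$ nodes. By flatness, fewer than $r$ tokens are chosen. The final set $U$ thus satisfies $|U|\geq2\delta^rn$.

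Let $X$ be the set of tokens that are unknown to at least $\delta|U|$ nodes of $U$. Counting the pairs $(v,a)$ with $v\in U$ and $a\notin K_v$ gives
\[
\frac\mu2\,|U|\leq|X|\,|U|+B\delta|U|=\Big(|X|+\frac\mu4\Big)|U|,
\]
so $|X|\geq\mu/4=16r^3$. Because the process stopped, each token of $X$ is known to fewer than $4s$ nodes of $U$. Hence $|Z(X)|\geq2\delta^rn-4Bs$.

Finally, \eqref{eq:params} gives $1/\delta\leq4(R/r)^3$. Since $R/r\leq2^{R/r}$, we have $\delta^{-r}\leq4^r\cdot2^{3R}\leq2^{5R}$. Using \eqref{eq:params} again,
\[
|Z(X)|\geq\big(2\cdot2^{15R}-256R^3\big)s\geq2^{15R}s.\qedhere
\]
\end{proof}

The second property is that the nodes which know only a few tokens of a set $X$ draw almost all of them from one small subset of $X$.

\begin{lemma}\label{lem:light}
If the state is $r$-flat, then every $X\subseteq\cB$ has a subset $X'$ with $|X\setminus X'|\leq2r^2$ and $q(X,X',r)\leq2^{r+2}Bs$.
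\end{lemma}
\begin{proof}
Call a node \emph{light} if it knows at most $r$ tokens of $X$. Call a token of $X$ \emph{popular} if it is known to at least $2^{r+2}s$ light nodes, and let $X'$ consist of the other tokens of $X$. Then $q(X,X',r)\leq2^{r+2}Bs$. Suppose, for a contradiction, that there are more than $2r^2$ popular tokens.

By double counting, for any non-empty set $T$ of light nodes, at most $2r$ tokens of $X$ are known to at least half of $T$. We use this to choose popular tokens $a_1,\dots,a_r$ and non-empty sets $T_1,\dots,T_r$ of light nodes, where every node of $T_j$ knows $a_j$.

Suppose that $a_1,\dots,a_i$ and $T_1,\dots,T_i$ have been chosen, where $0\leq i<r$. As $2ri<2r^2$, some popular token $a_{i+1}$ is known to fewer than half of the nodes of each of $T_1,\dots,T_i$. In particular, it differs from $a_1,\dots,a_i$. Delete from $T_1,\dots,T_i$ all nodes that know $a_{i+1}$, and let $T_{i+1}$ be the set of all light nodes that know $a_{i+1}$.

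Each $T_j$ starts with at least $2^{r+2}s$ nodes and keeps more than half of its nodes in each of fewer than $r$ deletions. So at the end $|T_j|\geq4s$, and the nodes of $T_j$ know $a_j$ but none of $a_{j+1},\dots,a_r$. Thus the reversed sequence $(a_r,\dots,a_1)$ is an $r$-staircase of width at least $4s$, contradicting flatness.
\end{proof}

\subsection{The doubling procedure}\label{sec:run}

For $j\geq0$, let $t_j:=2^{r+5+j}B$. The controller uses the following two procedures, both of which depend on $r$.

\begin{tcolorbox}[title={\small The procedures \textsc{Flatten} and \textsc{Run}}]
\small
$\Flatten$: As long as some $r$-staircase has estimated width at least $3s$, take a step whose order begins with that staircase.

\medskip
$\Run(0,X)$: Take $t_0$ steps, using an order in which the set argument of every unfinished call of $\Run$, including this one, is an initial segment. Then call $\Flatten$.

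\medskip
$\Run(j,X)$, for $j\geq1$:
\begin{enumerate}[label=\arabic*.,nosep]
\item Call $\Run(j-1,X)$.
\item Among the sets $X'\subseteq X$ with $|X\setminus X'|\leq2r^2$, choose one with the smallest estimate of $q(X,X',r)$.
\item Call $\Run(j-1,X')$.
\end{enumerate}
\end{tcolorbox}

All ties are broken by a fixed rule. The set arguments of the unfinished calls are nested, so the order required by $\Run(0,X)$ exists. By Lemma~\ref{lem:stairs}, every step of $\Flatten$ has gain at least $rs/4$. Hence $\Flatten$ terminates, and when it does the state is $r$-flat. It follows that the state is $r$-flat at the end of every call of $\Run$.

We call the steps taken outside $\Flatten$ \emph{ordinary}. A call $\Run(j,X)$ has \emph{level} $j$, and it contains exactly $t_j$ ordinary steps. The next lemma is the core of the proof.

\begin{lemma}\label{lem:run}
Suppose that $\Run(4r,X_*)$ is called at a time when $|X_*|\geq16r^3$ and $|Z(X_*)|\geq(2^{15R}-2)s$. Then the gain of this call is at least $rs\,t_{4r}/8$.
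\end{lemma}
\begin{proof}
By \eqref{eq:params} and $2\leq r\leq R$,
\[
r\,t_{4r}\leq2^R\cdot2^{5R+5}\cdot2^{3R+6}=2^{9R+11}\leq2^{15R}-3.
\]
So if $|Z(X_*)|$ drops below $s$ during the call, then the gain is at least $rs\,t_{4r}$ and we are done. Assume from now on that it does not.

Every set $X$ in the recursion is a subset of $X_*$ of size at least $16r^3-4r\cdot2r^2>0$. In particular, $|Z(X)|\geq|Z(X_*)|\geq s$ at all times. By Lemma~\ref{lem:leave},
\begin{equation}\label{eq:leave}
\text{at least $s\,t_j$ nodes leave $Z(X)$ during any call $\Run(j,X)$.}
\end{equation}

For a call $C=\Run(j,X)$, let $e(C)\geq0$ be the increase during $C$ of the quantity
\[
\Psi_X:=\sum_{v\in V}\big(|K_v\cap X|-1\big)^+.
\]
In words, $e(C)$ counts the tokens of $X$ learnt during $C$, except for each node's first token of $X$. The gain of $C$ is at least $e(C)$.

If $j\geq1$, let $C_1=\Run(j-1,X)$ and $C_2=\Run(j-1,X')$ be the two \emph{halves} of $C$, and call the moment between them the \emph{midpoint}. Let $Q(C)$ be the set $Z(X')\setminus Z(X)$ at the midpoint, and let $p(C)$ be the number of nodes of $Q(C)$ that leave $Z(X')$ during $C_2$. We say that $C$ is \emph{persistent} if $|Q(C)|-p(C)\geq4Bs$. Calls of level $0$ are not persistent.

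\begin{claim}\label{clm:add}
If $C$ has level at least $1$, then $e(C)\geq e(C_1)+e(C_2)+p(C)$.
\end{claim}
\begin{poc}
During $C_1$ the quantity $\Psi_X$ increases by $e(C_1)$. Now consider a node $v$ that learns $y$ tokens of $X$ during $C_2$, of which $y'\leq y$ belong to $X'$. Its contributions to the increases of $\Psi_X$ and $\Psi_{X'}$ during $C_2$ depend on where it lies at the midpoint. They are $(y-1)^+$ and $(y'-1)^+$ if $v\in Z(X)$, and they are $y$ and $y'$ if $v\notin Z(X')$. In the remaining case $v\in Q(C)$, they are $y$ and $(y'-1)^+$. The first contribution is always at least the second, and it is larger by at least one if $v\in Q(C)$ and $y'\geq1$. Summing over $v$ proves the claim.
\end{poc}

Give each call of level $i$ the \emph{weight} $t_i$. Let $P(C)$ be the total weight of the persistent calls made within $C$, including $C$ itself if it is persistent.

\begin{claim}\label{clm:induct}
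Every call $C$ of level $j\leq4r$ satisfies $16\,e(C)+sP(C)\geq j\,s\,t_j$.
\end{claim}
\begin{poc}
We use induction on $j$, the case $j=0$ being trivial. Let $C=\Run(j,X)$ with $j\geq1$. By \eqref{eq:leave}, at least $s\,t_{j-1}=s\,t_j/2$ nodes leave $Z(X)$ during $C_1$. If at least $s\,t_j/4$ of them know more than $r$ tokens of $X$ at the midpoint, then each of these contributes at least $r$ to $e(C)$. This gives $16\,e(C)\geq4rs\,t_j\geq j\,s\,t_j$, as required.

Otherwise, at the midpoint at least $s\,t_j/4$ nodes know between $1$ and $r$ tokens of $X$. The state at the midpoint is $r$-flat. So, by Lemma~\ref{lem:light} and the accuracy of the census, the chosen set $X'$ satisfies
\[
q(X,X',r)\leq2^{r+2}Bs+2s\leq2^{r+3}Bs\leq s\,t_j/8.
\]
Hence $|Q(C)|\geq s\,t_j/8$. If $C$ is not persistent, then
\[
p(C)\geq s\,t_j/8-4Bs\geq s\,t_j/16.
\]
If $C$ is persistent, then $P(C)=P(C_1)+P(C_2)+t_j$. In both cases, Claim~\ref{clm:add} and the induction hypothesis give
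\[
16\,e(C)+sP(C)\geq2(j-1)\,s\,t_{j-1}+s\,t_j=j\,s\,t_j.\qedhere
\]
\end{poc}

It remains to show that persistent calls cannot account for too much of this bound.

\begin{claim}\label{clm:few}
Every ordinary step lies in the second half of fewer than $r$ persistent calls.
\end{claim}
\begin{poc}
Suppose that an ordinary step lies in the second halves of $r$ persistent calls $C^1,\dots,C^r$, listed from the innermost to the outermost. Let $X_i$ be the set argument of $C^i$, and let $X_i'$ be the set chosen at its midpoint. Then
\[
X_1'\subseteq X_1\subseteq X_2'\subseteq X_2\subseteq\dots\subseteq X_r'\subseteq X_r.
\]
Consider the state at the end of the call of level $0$ that contains the step. This state is $r$-flat. For each $i$, it occurs after the midpoint of $C^i$ and no later than the end of $C^i$. By persistence, at least $4Bs$ nodes then know a token of $X_i$ but no token of $X_i'$. By the pigeonhole principle, at least $4s$ of them know the same token $a_i\in X_i\setminus X_i'$. These nodes know none of $a_1,\dots,a_{i-1}$, which all lie in $X_i'$. Thus $(a_1,\dots,a_r)$ is an $r$-staircase of width at least $4s$, a contradiction.
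\end{poc}

Let $C_*=\Run(4r,X_*)$. The weight of a call is twice the number of ordinary steps in its second half, so Claim~\ref{clm:few} gives $P(C_*)\leq2r\,t_{4r}$. By Claim~\ref{clm:induct}, we conclude that $16\,e(C_*)\geq(4r-2r)\,s\,t_{4r}$, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:batch}}\label{sec:controller}

We can now describe the controller. It lowers $r$ as the deficit falls.

\batchthm*
\begin{proof}
The controller has one \emph{stage} for each $r=R/2,R/4,\dots,2$, in this order; if $R=2$, there are no stages. In stage $r$ it repeats the following.
\begin{enumerate}[label=\arabic*.]
\item Call $\Flatten$.
\item If there is a set $X\subseteq\cB$ with $|X|\geq16r^3$ for which the estimate of $|Z(X)|$ is at least $(2^{15R}-1)s$, then call $\Run(4r,X)$. Otherwise end the stage.
\end{enumerate}

When stage $r$ ends, the state is $r$-flat and no set $X$ satisfies the conclusion of Lemma~\ref{lem:blind}. The deficit is then less than $64r^3n$. Since the initial deficit is at most $64R^3n$, every stage $r$ begins with deficit at most $64(2r)^3n=512r^3n$.

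Each step of $\Flatten$, whether inside a call of $\Run$ or not, has gain at least $rs/4$. So stage $r$ contains at most $2048r^2N$ such steps. The calls made in Step~2 occupy disjoint periods of time and satisfy the hypotheses of Lemma~\ref{lem:run}, so each gains at least $rs/8$ per ordinary step. Hence stage $r$ contains at most $4096r^2N$ ordinary steps. The stages together take at most
\[
6144N\Big(\frac{R^2}4+\frac{R^2}{16}+\cdots\Big)=2048R^2N
\]
steps, after which the deficit is at most $512n$.

The controller then treats the tokens $a\in\cB$ one at a time. If $z$ is the current estimate of $|Z(\{a\})|$, it takes $\lceil z/s\rceil+1$ steps with $a$ first in the order. By Lemma~\ref{lem:leave}, every node then knows $a$. This uses at most $|Z(\{a\})|/s+3$ steps for $a$, and so at most $512N+3B$ steps for the whole batch. The total number of steps is at most $2048R^2N+512N+192R^3\leq2^{12}R^2N$.
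\end{proof}

\section{Distributed Dissemination}\label{sec:distributed}

The aim of this section is to run the controllers of Theorem~\ref{thm:batch} without a central scheduler. Every node keeps its own copy of each controller. The copies stay identical because all nodes feed them the same censuses.

\distributed*
\begin{proof}
If $\lambda<2^{180}$, we flood the tokens one at a time. Otherwise let $R\geq2$ be the largest power of two with $2^{90R}\leq\lambda$, so that $R=\Omega(\log(2\lambda))$. Set
\[
M:=2^{20R},\qquad D:=\Big\lfloor\frac n{cM}\Big\rfloor,\qquad T:=2^{13}R^2M,\qquad m:=M^3.
\]
As $n/c\geq\lambda\geq M$, we have $D\geq1$, and $N=n/(cD)$ satisfies $M\leq N\leq2M$. Moreover,
\begin{equation}\label{eq:budget}
RTm=2^{13}R^3\cdot2^{80R}\leq2^{90R}\leq\lambda.
\end{equation}
Split the tokens, by label, into at most $k/(32R^3)$ batches of size at most $64R^3$. Then \eqref{eq:params} holds, and by Theorem~\ref{thm:batch} a batch is disseminated within $T$ steps if all its censuses are accurate.

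\textbf{The algorithm.}
We run $T$ \emph{cycles}. A cycle begins by computing a census for every batch, during which no tokens are sent. The batches then take one step each, one after another, in fixed slots of $D$ rounds. A batch whose controller has stopped leaves its slot idle. A step of one batch does not change the state of any other, so each census is still current when it is used. The controllers remain well defined even if a census is inaccurate.

The censuses of a cycle are computed from $m$ \emph{samples}. To take a sample, every node draws a fresh uniformly random string of $4\lceil\log n\rceil$ bits, and one flood computes the minimum. A node that drew the minimum writes down the indicator vector in $\{0,1\}^k$ of its set of tokens, and all other nodes write down the zero vector. The sample is the bitwise OR of these vectors, which is computed in $\lceil k/b\rceil$ floods. The estimate of $q(X,Y,w)$ is $n$ times the fraction of the samples that satisfy the condition defining it. All nodes obtain the same samples, and hence the same censuses.

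After the last cycle there is a \emph{clean-up}. Using $\lceil k/b\rceil$ floods, the nodes compute the set of labels of the tokens that some node still misses. They then flood each of these tokens. Thus the algorithm always disseminates all tokens.

\textbf{Accuracy of the censuses.}
In a given sample, two nodes draw the same string with probability at most $n^{-2}$. By \eqref{eq:budget}, the probability that this ever happens is at most $Tm/n^2\leq1/R$.

For the analysis, break ties uniformly at random and consider the resulting \emph{ideal} samples, which agree with the real ones unless a tie occurs. The state does not change while a census is computed, and the outcome of a flood does not depend on the snapshots. Therefore, conditional on everything before the cycle, the ideal samples are the token sets of $m$ independent uniformly random nodes, whatever the adversary does. By Lemma~\ref{lem:hoeffding}, an ideal estimate is wrong by more than $s=n/N$ with probability at most $2e^{-2m/N^2}\leq2e^{-M/2}$.

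A census of one batch has at most $4^{64R^3}(R+1)\leq2^{129R^3}$ entries. So a given batch ever receives an inaccurate census with probability at most
\[
\frac1R+T\cdot2^{129R^3}\cdot2e^{-M/2}\leq\frac2R,
\]
where we used $M=2^{20R}$ and $R\geq2$. The expected number of tokens flooded in the clean-up is thus at most $2k/R$.

\textbf{Running time.}
The steps take at most
\[
T\cdot D\cdot\frac k{32R^3}\leq\frac{256\,nk}{cR}
\]
rounds. Each sample takes $1+\lceil k/b\rceil\leq3k/\lambda$ floods, so by \eqref{eq:budget} all samples together take at most $3k/R$ floods. In expectation, the clean-up takes at most $2k/\lambda+2k/R\leq4k/R$ floods. A flood has at most $2n/c$ rounds, and so the expected total is $O(nk/(cR))$.

\textbf{The deterministic algorithm.}
With identifiers and unbounded headers, a single flood tells every node which labels each node knows. This gives exact censuses, so no clean-up is needed, and the censuses take $T\leq\lambda/R\leq k/R$ floods in total.
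\end{proof}

\begin{remark}
If $b\geq\log^2n$, then it is enough for the tokens to have distinct $O(\log n)$-bit names in place of the labels $1,\dots,k$. In one flood, every node forwards the $\Theta(b/\log n)$ smallest unlabelled names that it has heard of, and afterwards all nodes agree on these names and label them. Labelling all tokens takes $O(1+k/\log n)$ floods, which is within the bound of Theorem~\ref{thm:distributed}.
\end{remark}

\section{Lower Bound for \texorpdfstring{$c$}{c}-Connected Snapshots}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. Section~\ref{sec:free} sets up the method of free edges from~\cite{KLO,DPRSV,HKuhn}, and Section~\ref{sec:cheap} constructs the snapshots. Throughout, $\ell=\lceil\ln(2nk)\rceil$ and $\alpha:=200\ell$, and we assume that $n\geq C_0(c+\ell)\ell$ for a sufficiently large constant $C_0$.

\subsection{Free edges}\label{sec:free}

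Let $\Sigma:=[k]\cup\{\bot\}$ be the set of \emph{symbols}, where $\bot$ stands for sending no token. Note that $n|\Sigma|\leq e^{\ell}$. The choices of the nodes in a round form an \emph{assignment} $\tau:V\to\Sigma$.

The adversary fixes in advance a set $\Gamma_v\subseteq\Sigma$ for each node $v$. Given an assignment $\tau$, a pair $uv$ of distinct nodes is a \emph{free edge} if $\tau(u)=\tau(v)$, or if both $\tau(u)\in\Gamma_v$ and $\tau(v)\in\Gamma_u$. Let $F_\tau$ be the graph of free edges on $V$. A symbol is \emph{rare} in a set $H\subseteq V$ if it belongs to $\Gamma_v$ for fewer than $2|H|/3$ nodes $v\in H$.

Property (i) below is the key lemma of~\cite{DPRSV}, in the form given in~\cite[Lemma~1]{HKuhn} and its proof. We include the short argument because our parameters are different.

\begin{lemma}\label{lem:gifts}
Given an initial placement with deficit $\Delta$, the sets $\Gamma_v$ can be chosen so that:
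\begin{enumerate}
\item for every assignment $\tau$, the graph $F_\tau$ has no independent set of size $\alpha$;
\item for every $H\subseteq V$ with $|H|\geq\alpha$, fewer than $\alpha$ symbols are rare in $H$;
\item no symbol is rare in $V$;
\item there are at least $\Delta/8$ pairs $(v,a)\in V\times[k]$ such that $a\notin\Gamma_v$ and $v$ does not know $a$ initially.
\end{enumerate}
\end{lemma}
\begin{proof}
Put each symbol in each $\Gamma_v$ independently with probability $3/4$.

The nodes of an independent set have distinct symbols, and there are at most $e^{\ell\alpha}$ ways to choose $\alpha$ nodes with distinct symbols. For each choice, different pairs of nodes depend on disjoint sets of random decisions, so they are free independently, each with probability $9/16$. Hence (i) fails with probability at most $e^{\ell\alpha}2^{-\alpha(\alpha-1)/2}<1/100$.

By Lemma~\ref{lem:hoeffding} with $\eta=1/12$, a symbol is rare in a given set of $h$ nodes with probability at most $e^{-h/72}$, independently of the other symbols. So (ii) fails with probability at most
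\[
\sum_{h\geq\alpha}n^h|\Sigma|^{\alpha}e^{-h\alpha/72}\leq\sum_{h\geq\alpha}e^{h(\ell-\alpha/72)}\leq\sum_{h\geq200}e^{-h}<\frac1{100},
\]
and (iii) fails with probability at most $e^{\ell-n/72}<1/100$.

Finally, the expected number of initially missing pairs $(v,a)$ with $a\in\Gamma_v$ is $3\Delta/4$. By Markov's inequality, (iv) fails with probability at most $6/7$. The four failure probabilities sum to less than one.
\end{proof}

\subsection{Snapshots of low cost}\label{sec:cheap}

Fix sets $\Gamma_v$ as in Lemma~\ref{lem:gifts}. Given an assignment $\tau$, the \emph{cost} of a graph on $V$ is the number of pairs $(v,a)$ such that $a\notin\Gamma_v\cup\{\tau(v)\}$ and $a=\tau(u)$ for some neighbour $u$ of $v$. A free edge contributes no such pair, and any other edge contributes at most two.

\begin{lemma}\label{lem:cheap}
For every assignment $\tau$, there is a $c$-connected graph on $V$ of cost at most $4c\alpha$.
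\end{lemma}
\begin{proof}
Let $h:=\alpha+2c$. We distinguish two cases.

\textbf{Case 1: some symbol $a$ is assigned to at least $h$ nodes.}
Let $H:=\tau^{-1}(a)$, and fix a set $H_0\subseteq H$ of size $c$. For $i=1,\dots,c$ in turn, let $I_i$ be a maximal independent set of the subgraph of $F_\tau$ induced by $V\setminus(H\cup I_1\cup\dots\cup I_{i-1})$. By Lemma~\ref{lem:gifts}(i), the set $S:=I_1\cup\dots\cup I_c$ has at most $c\alpha$ nodes. We build a graph as follows.
\begin{enumerate}[label=\arabic*.]
\item Make $H$ a clique. All its edges are free, and it is $c$-connected since $|H|>c$.
\item For each $v\in S$ such that $\tau(v)$ is not rare in $H$, join $v$ to $c$ nodes $u\in H$ with $\tau(v)\in\Gamma_u$. These exist because $2|H|/3\geq c$. Join every other node of $S$ to all of $H_0$.
\item Join each node outside $H\cup S$ by a free edge to one node in each of $I_1,\dots,I_c$. This is possible by the maximality of these sets.
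\end{enumerate}
The graph is $c$-connected by Lemma~\ref{lem:conn}(iii). Only the edges of Step~2 contribute to its cost. They give at most $c\alpha$ pairs $(v,a)$ with $v\in S$. Every other pair that they give consists of a node of $H_0$ and a symbol that is rare in $H$, and by Lemma~\ref{lem:gifts}(ii) there are at most $c\alpha$ of these. So the cost is at most $2c\alpha$.

\textbf{Case 2: every symbol is assigned to fewer than $h$ nodes.}
Call a node \emph{lonely} if its degree in $F_\tau$ is less than $n/4$.

\begin{claim}\label{clm:lonely}
There are fewer than $\alpha$ lonely nodes.
\end{claim}
\begin{poc}
Let $A$ be any set of $\alpha$ nodes, and consider the pairs $(v,u)\in A\times V$. By Lemma~\ref{lem:gifts}(iii), at most $\alpha n/3$ of them have $\tau(v)\notin\Gamma_u$. By Lemma~\ref{lem:gifts}(ii), fewer than $\alpha h$ nodes $u$ have a symbol that is rare in $A$. Hence at most $\alpha n/3+\alpha^2h$ of the pairs have $\tau(u)\notin\Gamma_v$. Exactly $\alpha$ pairs have $u=v$, and all remaining pairs are free edges. The average degree in $F_\tau$ of the nodes of $A$ is therefore at least $n/3-\alpha h-1$. This is at least $n/4$ when $C_0$ is large, so some node of $A$ is not lonely.
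\end{poc}

Colour the nodes independently and uniformly at random with $c$ colours. A node that is not lonely has no $F_\tau$-neighbour of a given colour with probability at most $e^{-n/(4c)}$. Since $n/c\geq C_0\ell$, we have $nc\,e^{-n/(4c)}<1$. So there is a partition $V=V_1\cup\dots\cup V_c$ in which every node that is not lonely has an $F_\tau$-neighbour in every part. By Claim~\ref{clm:lonely} such a node exists, so all parts are non-empty.

Start with $F_\tau$. By Lemma~\ref{lem:gifts}(i), each part induces a subgraph with fewer than $\alpha$ components, and we add fewer than $\alpha$ edges inside the part to make it connected. We also join each lonely node to one node in each part other than its own. In total we add at most $2c\alpha$ edges, so the cost is at most $4c\alpha$.

Each $V_i$ is now a connected dominating set. It is well known that $c$ disjoint connected dominating sets make a graph $c$-connected, see for example~\cite{CGK}. Indeed, deleting fewer than $c$ nodes leaves some $V_i$ intact, and every remaining node lies in $V_i$ or has a neighbour in it.
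\end{proof}

The lower bound now follows.

\lowerbound*
\begin{proof}
The adversary fixes the sets $\Gamma_v$ of Lemma~\ref{lem:gifts}. In each round it sees the assignment $\tau$ and chooses the snapshot given by Lemma~\ref{lem:cheap}. Consider the number of pairs $(v,a)\in V\times[k]$ with $a\notin K_v\cup\Gamma_v$. It is at least $\Delta/8$ initially, and it is zero once all tokens are disseminated. A node already knows any token that it sends, so in one round this number decreases by at most the cost of the snapshot. Hence the number of rounds is at least
\[
\frac{\Delta/8}{4c\alpha}=\frac{\Delta}{6400\,c\ell}.\qedhere
\]
\end{proof}

\end{document}
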